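\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Duality for Clifford quadratic complete intersections]{A Short Proof of the Duality for Clifford Quadratic Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Clifford algebra, quadratic complete intersection, quadratic dual, matrix factorization}

\thanks{{\it 2020 Mathematics Subject Classification}: 16E65, 16S37, 15A66}

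\begin{abstract}
In this paper, we give an elementary proof of the theorem of Hu and Mori that quadratic duality matches Clifford quadratic complete intersections with commutative ones. The main step trades the commutative quadrics, one at a time, for central variables of a Clifford algebra. It also proves the regularity of the ambient graded Clifford algebra, which the original argument quotes. The proof works in every characteristic other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed of characteristic different from $2$, and $n\geq 1$ is a fixed integer. A sequence $F=(F_1,\dots,F_c)$ of symmetric $n\times n$ matrices over $k$ determines two graded algebras. One is commutative:
$$
B(F):=k[u_1,\dots,u_n]/(f_1,\dots,f_c),\qquad f_m:=\frac12\sum_{i,j}(F_m)_{ij}u_iu_j .
$$
The other is the graded Clifford algebra
$$
C(F):=k[y_1,\dots,y_c]\langle x_1,\dots,x_n\rangle\Big/\Big(x_ix_j+x_jx_i-\sum_{m=1}^c(F_m)_{ij}y_m\Big)_{1\leq i,j\leq n},
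$$
in which the $y_m$ are central. The degrees are $\deg u_i=\deg x_i=1$ and $\deg y_m=2$. We call $F$ {\it regular} if $f_1,\dots,f_c$ is a regular sequence.

For $c=n$, the algebras $C(F)$ supply many examples of quantum polynomial algebras (Definition \ref{def.qpa}), by the following criterion of Aubry--Lemaire \cite{AL} and Le Bruyn \cite[Proposition 7]{LeB}. See \cite[Proposition 4.9]{Ku} for a recent extension to $c>n$.

\begin{theorem}[Theorem \ref{thm.reg}]\label{thm.1}
Let $F$ have length $n$. Then $C(F)$ is an $n$-dimensional quantum polynomial algebra if and only if $F$ is regular.
\end{theorem}

Hu and Mori \cite{HM} call the quotient of such an algebra by a regular sequence of $r$ central elements of degree $2$ a {\it Clifford quadratic complete intersection of length $r$}. Their main result \cite[Theorem 1.3]{HM}, proved in characteristic $0$, turns the classification of these quotients into a commutative problem.

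\begin{theorem}[Theorem \ref{thm.main}]\label{thm.2}
Let $0\leq r\leq n$. On isomorphism classes of algebras in $n$ variables, $A\mapsto A^!$ is a bijection from Clifford quadratic complete intersections of length $r$ to commutative quadratic complete intersections of length $n-r$.
\end{theorem}

The proof in \cite{HM} takes from the literature that $C(F)$ is a quantum polynomial algebra and a domain when $F$ is regular of length $n$. It puts $F$ into a normal form, and computes the whole center of $C(F)$ by diagonalizing over $k(y_1,\dots,y_n)$. It then carries central regular sequences across Koszul duality by means of \cite{HY,ST}. This last step can be shortened by quoting another theorem, that $B(F)$ and $C(F)$ are Koszul dual whenever $F$ is regular (\cite{BEH,Ka,Sj,T}; see \cite[Section 3]{ES}). That route still rests on three separate results: Koszul duality, Theorem \ref{thm.1}, and the description of the center. The recent account of the center in \cite[Lemma 2.1]{Ru} again uses the domain property and the fraction field.

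We quote none of these results, and use two short computations in their place. The first (Section \ref{sec.kos}) concerns the Koszul complex $C(F)\otimes B(F)$. Omitting the last relation of $B(F)$ turns it into a matrix factorization of the product $y_cf_c$, and such a factorization has the same homology modulo either factor. So the homology does not change when the last matrix of a regular $F$ is deleted. For $c=n$ this gives a linear resolution of $k$, from which we read off that $C(F)$ is a quantum polynomial algebra and is quadratic. The second (Section \ref{sec.center}) finds the center in degree $2$, the only degree needed, from a single commutator. All other inputs are textbook facts, stated in Section 2.

The contribution of this paper is the proof, and not the statements. The plan of combining the case $r=0$ with the center in degree $2$ is that of \cite{HM}. The complex and the formula for the square of its differential are classical (see \cite[Section 3]{ES}). Lemma \ref{lem.ex} is an elementary remark on matrix factorizations \cite{E} in the spirit of Kn\"orrer periodicity \cite{Kn}. It may well be known, but we have not seen it used for this purpose.

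\section{Preliminaries}

\subsection{Definitions and notations}

Algebras are connected graded, isomorphisms preserve degrees, and $\otimes=\otimes_k$. We write $Z(A)$ for the center of $A$ and $H_A(t)$ for its Hilbert series. The shift of a graded module is given by $M(j)_i=M_{i+j}$, and $\uHom$, $\uExt$ denote graded Hom and Ext.

\begin{definition}\label{def.qpa}
An {\it $n$-dimensional quantum polynomial algebra} is a noetherian algebra $S$ with $\gldim S=n$ and $H_S(t)=(1-t)^{-n}$ such that $\uExt^n_S(k,S)\cong k(n)$ and $\uExt^i_S(k,S)=0$ for $i\neq n$.
\end{definition}

\begin{definition}[\cite{HM}]
Let $0\leq r\leq n$.
\begin{enumerate}
\item $\sB_{n,r}$ consists of the isomorphism classes of the algebras $B(F)$ with $F$ regular of length $r$.
\item $\sC_{n,r}$ consists of the isomorphism classes of the algebras $S/(g_1,\dots,g_r)$, where $S=C(F)$ is an $n$-dimensional quantum polynomial algebra given by $n$ linearly independent symmetric matrices, and $g_1,\dots,g_r\in Z(S)_2$ is a regular sequence.
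\end{enumerate}
\end{definition}

We use one general fact on connected graded algebras (see \cite[Section 2]{ATV}, \cite[Chapter 1]{PP}).
\begin{enumerate}
\item[(M)] If $\cdots\to Q_1\to Q_0\to k\to 0$ is the minimal graded free resolution of $k$ over $A$, then its length is $\gldim A$. If $Q_i$ is generated in degree $i$ for $i=1,2$, then $A$ is {\it quadratic}, that is, it has generators of degree $1$ and defining relations of degree $2$.
\end{enumerate}

\subsection{Clifford algebras}

Let $F=(F_1,\dots,F_c)$. The definition gives
\begin{equation}\label{eq.quot}
C(F)/(y_{s+1},\dots,y_c)=C(F_1,\dots,F_s)\qquad(0\leq s\leq c).
\end{equation}
For $s=0$ this is the exterior algebra $\Lambda$. If $(t_{ij})$ is a symmetric matrix over a commutative $k$-algebra $T$, then the relations give
\begin{equation}\label{eq.sym}
\sum_{i,j}x_ix_j\otimes t_{ij}=\sum_m y_m\otimes\frac12\sum_{i,j}(F_m)_{ij}t_{ij}\quad\text{in } C(F)\otimes T.
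\end{equation}

We recall the basis theorem for Clifford algebras, with Chevalley's proof \cite{Ch}.

\begin{lemma}\label{lem.basis}
The monomials $x_I=x_{i_1}\cdots x_{i_s}$, for $I=\{i_1<\dots<i_s\}\subset\{1,\dots,n\}$, form a basis of $C(F)$ over $R=k[y_1,\dots,y_c]$. In particular, $C(F)$ is noetherian, $H_{C(F)}(t)=(1+t)^n/(1-t^2)^c$, and every subsequence of $y_1,\dots,y_c$ is regular.
\end{lemma}

\begin{proof}
The relations show that the $x_I$ span. Write $e_1,\dots,e_n$ for the generators of $\Lambda$, and let $\iota_i$ be the $R$-linear antiderivation of $R\otimes\Lambda$ with $\iota_i(e_j)=\frac12\sum_m(F_m)_{ij}y_m$. The operators $(e_i\wedge-)+\iota_i$ satisfy the relations imposed on the $x_i$, so $C(F)$ acts on $R\otimes\Lambda$. Since $x_I\cdot 1$ is $e_I$ plus terms of lower exterior degree, the $x_I$ are independent over $R$.
\end{proof}

\subsection{Regular sequences}

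From commutative algebra we need the following (see \cite[Sections 1.6, 2.1, 3.1]{BH}).
\begin{enumerate}
\item[(R1)] The Koszul complex of $u_1,\dots,u_n$ over $k[u_1,\dots,u_n]$ has total homology $k$.
\item[(R2)] A sequence $F$ of length $n$ is regular if and only if $0$ is the only common zero of $f_1,\dots,f_n$ in $k^n$. In this case $B=B(F)$ has Hilbert series $(1+t)^n$ and is Gorenstein, so the products $B_j\times B_{n-j}\to B_n\cong k$ are perfect pairings.
\item[(R3)] A regular $F$ of length $c<n$ extends to a regular sequence of length $n$.
\end{enumerate}
For (R3), note that $B(F)$ is Cohen--Macaulay of positive dimension, so none of its finitely many associated primes contains $B(F)_2$. As $k$ is infinite, some quadric avoids them all.

\section{Dualities}

\subsection{Quadratic dual}

The quadratic dual of $A=T(V)/(W)$, where $W\subset V\otimes V$, is $A^!=T(V^*)/(W^\perp)$. This operation respects isomorphisms, and $A^{!!}=A$. We regard $u_1,\dots,u_n$ as the basis dual to $x_1,\dots,x_n$.

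\begin{lemma}\label{lem.dual}
If $C(F)$ is quadratic, then $C(F)^!=B(F)$.
\end{lemma}

\begin{proof}
A relation $\sum t_{ij}x_ix_j=0$ of $C(F)$ also holds in $\Lambda$, so $(t_{ij})$ is symmetric. By \eqref{eq.sym} and the independence of the $y_m$, a symmetric $(t_{ij})$ gives a relation exactly when $\sum_{i,j}(F_m)_{ij}t_{ij}=0$ for all $m$. Thus $W^\perp$ is spanned by the tensors $u_i\otimes u_j-u_j\otimes u_i$ and $\sum_{i,j}(F_m)_{ij}u_i\otimes u_j$, which define $B(F)$.
\end{proof}

\begin{example}
The hypothesis can fail. For $n=2$ and $(f_1,f_2)=(u_1^2,u_1u_2)$, the only quadratic relation between $x_1$ and $x_2$ is $x_2^2=0$. It does not imply that $y_1=x_1^2$ is central.
\end{example}

\subsection{The Koszul complex}\label{sec.kos}

For a vector space $N$ with an endomorphism $d$ of square zero, put $H(N):=\ker d/\operatorname{im}d$. The next lemma is the key to the paper.

\begin{lemma}\label{lem.ex}
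Let $d,y,f$ be commuting endomorphisms of a vector space $M$. If $y$ and $f$ are injective and $d^2=yf$, then $H(M/yM)\cong H(M/fM)$, both taken with respect to $d$.
\end{lemma}

\begin{proof}
For $a,b\in M$ we have
$$
da=yb\iff db=fa,
$$
as one sees by applying $d$ to either equation and cancelling $y$ or $f$. Hence $a\mapsto b$ is a linear bijection $d^{-1}(yM)\to d^{-1}(fM)$. It sends $dv+yw$ to $fv+dw$, so it induces an isomorphism
\[
H(M/yM)=\frac{d^{-1}(yM)}{dM+yM}\cong\frac{d^{-1}(fM)}{fM+dM}=H(M/fM).\qedhere
\]
\end{proof}

Let $\theta:=\sum_ix_i\otimes u_i\in C(F)\otimes k[u_1,\dots,u_n]$. By \eqref{eq.sym},
\begin{equation}\label{eq.theta}
\theta^2=y_1\otimes f_1+\dots+y_c\otimes f_c .
\end{equation}
Let $d$ denote left multiplication by $\theta$, on this algebra or on any quotient of it. Then $d^2=0$ on $K(F):=C(F)\otimes B(F)$.

\begin{proposition}\label{prop.H}
If $F$ is regular, then $\dim_kH(K(F))=1$.
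\end{proposition}

\begin{proof}
We use induction on the length $c$. For $c=0$, the complex $\Lambda\otimes k[u_1,\dots,u_n]$ is the one in (R1). For $c>0$, put
$$
F':=(F_1,\dots,F_{c-1}),\qquad M:=C(F)\otimes B(F').
$$
The central elements $y=y_c\otimes1$ and $f=1\otimes f_c$ act injectively on $M$, the first by Lemma \ref{lem.basis} and the second because $F$ is regular. By \eqref{eq.theta}, $d^2=yf$ on $M$. Since $M/yM=K(F')$ and $M/fM=K(F)$, Lemma \ref{lem.ex} completes the induction.
\end{proof}

\subsection{The center}\label{sec.center}

The commutator below is the classical one by which quadratic elements of a Clifford algebra act as infinitesimal rotations \cite{Ch}.

\begin{proposition}[{cf.\ \cite[Section 3.3]{HM}}]\label{prop.Z}
If $F$ is regular of length $n$, then $Z(C(F))_2=ky_1\oplus\dots\oplus ky_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.basis}, it suffices to show that a central element of the form $z=\sum_{i<j}a_{ij}x_ix_j$ is zero. Extend the coefficients to a skew-symmetric matrix $a=(a_{ij})$. The identity
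$$
[x_ix_j,x_l]=x_i(x_jx_l+x_lx_j)-(x_ix_l+x_lx_i)x_j
$$
gives $0=[z,x_l]=\sum_{i,m}(aF_m)_{il}\,x_iy_m$ for all $l$. Hence $aF_m=0$ for all $m$, by Lemma \ref{lem.basis}. Each row $p$ of $a$ then satisfies $f_m(p)=\frac12pF_mp^t=0$ for all $m$, so $p=0$ by (R2).
\end{proof}

\subsection{Duality}

We begin with the ambient algebras.

\begin{theorem}\label{thm.reg}
Let $F$ have length $n$. Then $S=C(F)$ is an $n$-dimensional quantum polynomial algebra if and only if $F$ is regular. In this case $S$ is quadratic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.basis}, $S$ is noetherian and $H_S(t)=(1-t)^{-n}$. It has an anti-automorphism $\tau$ fixing all $x_i$ and $y_m$, so there is no difference between left and right.

Suppose that $F$ is regular, and put $B=B(F)$. By (R2), $K(F)$ is a complex of graded free right $S$-modules
\begin{equation}\label{eq.res}
0\to S(-n)\otimes B_0\to\cdots\to S(-1)\otimes B_{n-1}\to S\otimes B_n\to0,
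\end{equation}
where the spaces $B_j$ are placed in degree $0$ and $B_n\cong k$. The image of $d$ in $S\otimes B_n$ lies in $S_{\geq1}\otimes B_n$, so the homology at that term surjects onto $k$. By Proposition \ref{prop.H}, this accounts for all the homology. Thus \eqref{eq.res} is a free resolution of $k$, and it is minimal because its differentials are linear. By (M), $\gldim S=n$ and $S$ is quadratic.

By (R2), multiplication in $K(F)$ identifies $S(j)\otimes B_j$ with
$$
\uHom_S(S(-j)\otimes B_{n-j},\,S\otimes B_n).
$$
By associativity, the transpose of $d$ is right multiplication by $\theta$. Hence $\tau\otimes1$ carries the $S$-dual of \eqref{eq.res} to \eqref{eq.res} itself, with degrees shifted by $n$. It follows that $\uExt^i_S(k,S)$ is $k(n)$ for $i=n$ and zero otherwise.

Suppose that $F$ is not regular. By (R2), the $f_m$ have a common zero $p\neq0$, and $v=\sum_ip_ix_i$ satisfies $v^2=0$ by \eqref{eq.sym}. (This is the obstruction of \cite{AL}.) After a linear change of the $x_i$, which replaces the $F_m$ by congruent matrices, we may assume $v=x_n$. By Lemma \ref{lem.basis}, $S$ is then a free right module over its subalgebra $D=k[x_n]/(x_n^2)$, on the monomials $y^\alpha x_I$ with $n\notin I$. So every free resolution of $k$ over $S$ is also one over $D$. The minimal resolution $\cdots\xrightarrow{x_n}D\xrightarrow{x_n}D\to k$ is infinite, and therefore $\gldim S=\infty$.
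\end{proof}

\begin{theorem}\label{thm.main}
For $0\leq r\leq n$, the assignment $A\mapsto A^!$ defines a bijection $\sC_{n,r}\to\sB_{n,n-r}$.
\end{theorem}

\begin{proof}
Put $c=n-r$. We claim that $\sC_{n,r}$ consists exactly of the classes of the algebras $C(G)$ with $G$ regular of length $c$, and that these algebras are quadratic.

Given such a $G$, extend it by (R3) to a regular, hence linearly independent, sequence $F$ of length $n$. By Theorem \ref{thm.reg}, $C(F)$ is a quantum polynomial algebra and is quadratic. By \eqref{eq.quot} and Lemma \ref{lem.basis}, $C(G)$ is its quotient by the central regular sequence $y_{c+1},\dots,y_n$ of degree $2$. So $C(G)$ lies in $\sC_{n,r}$ and is quadratic.

Conversely, let $A=C(F)/(g_1,\dots,g_r)\in\sC_{n,r}$. Then $F$ is regular by Theorem \ref{thm.reg}, so the $g_i$ lie in $\bigoplus_mky_m$ by Proposition \ref{prop.Z}. Being a regular sequence, they are linearly independent. Choose a basis $y'_1,\dots,y'_n$ of $\bigoplus_mky_m$ ending with $g_1,\dots,g_r$, and define $F'$ by $\sum_mF_my_m=\sum_mF'_my'_m$. Then $C(F)=C(F')$, with central generators $y'_m$. The sequences $F$ and $F'$ span the same space, so $F'$ is regular by (R2). By \eqref{eq.quot}, $A=C(F'_1,\dots,F'_c)$, which proves the claim.

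Lemma \ref{lem.dual} now gives $C(G)^!=B(G)$ for every regular $G$ of length $c$. Hence $A\mapsto A^!$ maps $\sC_{n,r}$ onto $\sB_{n,c}$. It is injective because $A^{!!}=A$.
\end{proof}

\end{document}
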